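\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}^{1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}_{\varepsilon}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\tc}{\theta^{\circ}}
\newcommand{\hF}{\widehat F}
\newcommand{\hta}{\widehat\theta}
\newcommand{\hh}{\widehat h}
\DeclareMathOperator{\Th}{TH}

\title{A short proof of the local oracle inequality\\ in the single-index model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
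Lepski and Serdyukova constructed an estimator of a bivariate single-index function in Gaussian white noise that adapts to both the index and the smoothness of the link. We give a short elementary proof of their local oracle inequality, for the same estimator and under the same assumptions. The noise has to be controlled only on a circle and a half-circle. There a telescoping sum replaces metric entropy, Dudley's theorem and Gaussian concentration. The resulting inequality has a smaller leading constant and no remainder term. We also give short derivations of the global oracle inequality, of the adaptive rates over H\"older and Nikol'skii classes, and of the pointwise minimax lower bound.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the proof of the main result of \citet{LS13}, the local oracle inequality stated there as Theorem~1. We first prove this inequality and then derive its consequences for adaptive estimation.

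\paragraph{Model and set-up}
The observation is
\begin{equation}\label{model}
Y_\eps(\dd t)=F(t)\,\dd t+\eps W(\dd t),\qquad t\in\mathcal D,
\end{equation}
where $W$ is a Brownian sheet on a bounded rectangle $\mathcal D\subset\RR^d$ and $0<\eps<1$. The signal is $F(t)=f(t^\T\tc)$. The index $\tc\in\mathbb S^{d-1}$ is unknown, and so is the link $f$, which lies in the set $\mathbb F_M$ of Borel functions bounded in absolute value by $M$. Except in the lower bound of Theorem~\ref{th:pointwise}, $d=2$. For $r\in[1,\infty)$ the pointwise and global risks of an estimator $\widetilde F$ are
\[
\mathcal R^{(\eps)}_{r,x}(\widetilde F,F)=\big(\EE|\widetilde F(x)-F(x)|^r\big)^{1/r},
\qquad
\mathcal R^{(\eps)}_{r}(\widetilde F,F)=\EE\|\widetilde F-F\|_{L_r([-1/2,1/2]^2)}.
\]
We take $\mathcal D\supset[-2,2]^d$, so that $\mathcal D$ contains the support of every kernel used below. This makes explicit a convention of \citet{LS13}, who write $\mathcal D=[-1,1]^2$ as a normalization but integrate each kernel over its whole support.

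Their theorem concerns an estimator $\hF$ selected from a family of directional kernel estimators. It has the form
\begin{equation}\label{LS}
\mathcal R^{(\eps)}_{r,x}(\hF,F)\le C_1\,\eps\sqrt{\ln(1/\eps)/h^*(x^\T\tc)}+C_2\,\eps\sqrt{\ln(1/\eps)},
\end{equation}
where $h^*$ is an oracle bandwidth. The original proof embeds the stochastic errors in a Gaussian field indexed by a four-dimensional set of matrices. It bounds the metric entropy of that set and applies Dudley's theorem and the Borell--Tsirelson--Sudakov inequality. It also needs three bias bounds, obtained by a case analysis, and treats two exceptional events.

Two observations shorten the argument. First, the candidate estimators and the auxiliary ones form a single family indexed by a vector $w\in\RR^2$, so one bias bound and one event serve for all comparisons. Second, these comparisons involve only those $w$ that lie on the unit circle or on a half-circle centred at $\tc$. Along a curve, a maximum is at most the initial value plus the sum of the positive increments, and H\"older's inequality bounds the mean of each increment. This loses a power of $1/\eps$, which the logarithm in the threshold absorbs. The only general theorem on random processes that we use is Kolmogorov's continuity criterion, and only to choose a version of the estimators.

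The selection rule, the order in which estimators are compared, and the use of a line average and a maximal function to control the bias are due to \citet{LS13}. Bounding a Gaussian maximum by the length of a curve is a classical idea; see \citet{Hotelling}, \citet{Rice}, \citet{Davies} and \citet{JS}, and \citet{JJ} for an application to projection pursuit. We prove the form of it that we need. Among related results, \citet{GL08} obtained the pointwise H\"older rate earlier with another procedure, and \citet{LS14} proved an analogue of \eqref{LS} in regression for a modified rule. We know of no proof of \eqref{LS} for the present estimator besides the original one.

\paragraph{Organization of the paper}
Section~\ref{sec:oracle} recalls the procedure and states the oracle inequalities. Section~\ref{sec:adapt} states the adaptive results. The theorems are proved in Section~\ref{sec:proofs} and the lemmas in the Appendix. The complete proof of the main theorem consists of Sections~\ref{sec:main}, \ref{sec:lem1} and~\ref{sec:lem2}.

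\section{Oracle approach}\label{sec:oracle}

Throughout, the kernel $\K:\RR\to\RR$ satisfies the following condition.

\begin{assumption}\label{ass1}
$\K$ is even, vanishes outside $[-1/2,1/2]$, has integral one, and is Lipschitz on $\RR$ with constant $Q$.
\end{assumption}

We abbreviate
\[
k=\|\K\|_\infty,\qquad \ell=\ln(1/\eps),\qquad \sigma(h)=k^2\eps\sqrt{\ell/h}.
\]
Assumption~\ref{ass1} gives $1\le\|\K\|_1\le\|\K\|_2\le k\le Q/2$. As in \citet{LS13}, we always assume that
\begin{equation}\label{small}
\ell\ge1\qquad\text{and}\qquad 2M\|\K\|_1\le k\sqrt\ell .
\end{equation}

\subsection{Oracle estimator}

The approximation error of the link and its maximal version are
\begin{align*}
\Delta(h,z)&=\sup_{0<\delta\le h}\Big|\int\K(a)\big[f(z+\delta a)-f(z)\big]\dd a\Big|,\\
\Delta^*(h,y)&=\max\Big\{\Delta(h,y),\ \sup_{a>0}\frac1{2a}\int_{y-a}^{y+a}\Delta(h,z)\,\dd z\Big\}.
\end{align*}
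Both are nondecreasing in $h$. The oracle bandwidth is
\begin{equation}\label{hstar}
h^*_{\K,f}(y)=\sup\big\{h\in[\eps^2,1]:\ \sqrt h\,\Delta^*(h,y)\le k\eps\sqrt\ell\big\}.
\end{equation}
By \eqref{small}, the set on the right contains $\eps^2$.

For $w\in\RR^2$ with Euclidean norm $1\le|w|\le2$, put $w_\perp=(-w_2,w_1)^\T$ and
\begin{equation}\label{family}
\hF_{(w,h)}(x)=\frac1{h|w|^2}\int\K\Big(\frac{w^\T(t-x)}{h|w|^2}\Big)\K\Big(\frac{w_\perp^\T(t-x)}{|w|^2}\Big)Y_\eps(\dd t),\qquad h\in[\eps^2,1].
\end{equation}
The candidate estimators are those with $w\in\Sp$. The oracle takes $w=\tc$ and $h=h^*_{\K,f}(x^\T\tc)$.

\subsection{Selection rule}

For $\theta,\nu\in\Sp$ let $\theta\oplus\nu=\theta+\nu$ if $\theta^\T\nu\ge0$, and $\theta\oplus\nu=\theta-\nu$ otherwise. Then $|\theta\oplus\nu|^2=2(1+|\theta^\T\nu|)$, and \eqref{family} is unchanged when $w$ is replaced by $-w$. Hence $\hF_{(\theta\oplus\nu,h)}$ is exactly the auxiliary estimator denoted by $\hF_{(\theta,h)(\nu,h)}$ in \citet{LS13}, and
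\begin{equation}\label{sym}
\hF_{(\theta\oplus\nu,h)}=\hF_{(\nu\oplus\theta,h)}.
\end{equation}
Let $\cH=\{1,2^{-1},2^{-2},\dots\}\cap[\eps^2,1]$ and
\[
\Th(h)=2A\sigma(h),\qquad A=\Lambda+\sqrt{4r+2}+1,\qquad \Lambda=8\sqrt{\ln(1+2Qk)}+50 .
\]

The rule first chooses a direction. Let $\mathcal P(x)$ be the set of pairs $(\theta,h)\in\Sp\times\cH$ such that
\begin{equation}\label{step1}
\big|\hF_{(\theta\oplus\nu,\eta)}(x)-\hF_{(\nu,\eta)}(x)\big|\le\Th(\eta)
\quad\text{for all $\nu\in\Sp$ and all $\eta\in\cH$ with $\eta\le h$.}
\end{equation}
Let $(\hta,\widetilde h)$ be a measurably chosen element of $\mathcal P(x)$ whose second coordinate is maximal; if $\mathcal P(x)$ is empty, let $\hta=(1,0)^\T$. Next, let $\hh$ be the largest $h\in\cH$ such that
\begin{equation}\label{step2}
\big|\hF_{(\hta,h)}(x)-\hF_{(\hta,\eta)}(x)\big|\le\Th(\eta)
\quad\text{for all $\eta\in\cH$ with $\eta\le h$.}
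\end{equation}
The estimator is $\hF(x)=\hF_{(\hta,\hh)}(x)$.

For fixed $h$ the kernel in \eqref{family} is a Lipschitz function of $(x,w)$ with values in $L_2$. By Kolmogorov's criterion the Gaussian field \eqref{family} therefore has a version continuous in $(x,w)$, and we use this version. The set $\mathcal P(x)$ is then compact, and ties can be broken by the smallest polar angle in $[0,2\pi)$. Our bounds hold for any measurable choice.

Step \eqref{step2} is the method of \citet{Lep90}. Comparisons through auxiliary estimators, as in \eqref{step1}, were developed by \citet{KLP01} and \citet{GL08,GL09}.

\subsection{Oracle inequalities}

Put
\[
B=1+2\sqrt{r+9+\ln Q},\qquad C=8A+7B .
\]

\begin{theorem}\label{th:local}
Let Assumption~\ref{ass1} and \eqref{small} hold. For all $(f,\tc)\in\mathbb F_M\times\Sp$, $x\in[-1/2,1/2]^2$ and $r\ge1$,
\[
\mathcal R^{(\eps)}_{r,x}(\hF,F)\le C\sqrt{\frac{\|\K\|_\infty^4\,\eps^2\ln(1/\eps)}{h^*_{\K,f}(x^\T\tc)}} .
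\]
\end{theorem}

We check in Section~\ref{sec:main} that $C$ is smaller than the leading constant $C_{r,1}$ of \citet[Theorem~1]{LS13}. Their theorem thus follows with its stated constants, and its second term may be dropped.

If $x$ is uniform on $[-1/2,1/2]^2$, then $x^\T\tc$ lies in $I=[-1/\sqrt2,1/\sqrt2]$ and has density at most $1/\max_i|\tc_i|\le\sqrt2$. Integrating the $r$th power of the local inequality and using Jensen's inequality, we get the global one.

\begin{theorem}\label{th:global}
Under the same assumptions,
\[
\mathcal R^{(\eps)}_{r}(\hF,F)\le 2^{1/(2r)}C\,\big\|\sigma\big(h^*_{\K,f}(\cdot)\big)\big\|_{L_r(I)} .
\]
\end{theorem}

Theorem~2 of \citet{LS13} is written with $[-1/2,1/2]$ in place of $I$ and without the factor $2^{1/(2r)}$. For an oblique index the change of variables gives the form above. The rates are not affected.

\section{Adaptation}\label{sec:adapt}

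Let $m_\beta$ be the largest integer strictly below $\beta$, and write $s_\eps=\eps\sqrt{\ln(1/\eps)}$. The upper bounds of this section require vanishing moments.

\begin{assumption}\label{ass2}
For some $\beta_{\max}>0$, $\int z^j\K(z)\,\dd z=0$ for $1\le j\le m_{\beta_{\max}}$.
\end{assumption}

\subsection{Pointwise adaptation}

\begin{definition}\label{def:holder}
For $\beta,L>0$, the H\"older class $\mathbb H(\beta,L)$ consists of the functions $g\in C^{m_\beta}(\RR)$ such that $\|g^{(m)}\|_\infty\le L$ for $0\le m\le m_\beta$ and $\|g^{(m_\beta)}(\cdot+v)-g^{(m_\beta)}\|_\infty\le L|v|^{\beta-m_\beta}$ for all $v\in\RR$.
\end{definition}

Let $\mathbb F_d(\beta,L)$ be the set of single-index functions on $\RR^d$ with link in $\mathbb H(\beta,L)$, and put
\[
\psi_\eps(\beta,L)=L^{1/(2\beta+1)}s_\eps^{2\beta/(2\beta+1)} .
\]

\begin{theorem}\label{th:pointwise}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold, let $0<\beta\le\beta_{\max}$, $L>0$, $r\ge1$, and assume \eqref{small} with $M=L$. For every $x\in[-1/2,1/2]^2$,
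\[
\sup_{F\in\mathbb F_2(\beta,L)}\mathcal R^{(\eps)}_{r,x}(\hF,F)\le Ck^2\max\{\psi_\eps(\beta,L),s_\eps\}.
\]
Conversely, for all $d\ge2$, $\beta,L>0$, $r\ge1$, $x\in[-1/2,1/2]^d$ and all sufficiently small $\eps$,
\[
\inf_{\widetilde F}\sup_{F\in\mathbb F_d(\beta,L)}\mathcal R^{(\eps)}_{r,x}(\widetilde F,F)\ge\varkappa\,\psi_\eps(\beta,L),
\]
where $\varkappa>0$ depends only on $\beta$ and $\mathcal D$.
\end{theorem}

The maximum equals $\psi_\eps(\beta,L)$ once $s_\eps\le L$. We thus recover the conclusion of \citet[Theorem~3]{LS13} that $\hF$ attains the minimax rate on each of these classes. Lower bounds for several indices are discussed by \citet{S26}.

\subsection{Adaptive estimation under the $L_r$ losses}

\begin{definition}
For $1\le p<\infty$, the Nikol'skii class $\mathbb N_p(\beta,L)$ is obtained from Definition~\ref{def:holder} by replacing each supremum norm with the norm of $L_p(\RR)$.
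\end{definition}

This is the form of the definition in \citet{LS14}. Let $\mathbb F_{2,p}(\beta,L)$ be the set of single-index functions on $\RR^2$ with link in $\mathbb N_p(\beta,L)$. When $\beta p>1$ these links are bounded by $c_0L$, with $c_0$ as in Lemma~\ref{lem:approx} below.

\begin{theorem}\label{th:Lr}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold, let $1<p<\infty$, $1/p<\beta\le\beta_{\max}$, $L>0$, $r\ge1$, and assume \eqref{small} with $M=c_0L$. Then
\[
\sup_{F\in\mathbb F_{2,p}(\beta,L)}\mathcal R^{(\eps)}_r(\hF,F)\le\varkappa\,Ck^2(\varphi_\eps+s_\eps),
\]
where $\varkappa$ depends only on $\beta,p,r$, and
\[
\varphi_\eps=\begin{cases}
\psi_\eps(\beta,L),& r<(2\beta+1)p,\\[1mm]
\psi_\eps(\beta,L)\,[\ln(1/\eps)]^{1/r},& r=(2\beta+1)p,\\[1mm]
L^{\frac{1/2-1/r}{\beta-1/p+1/2}}\;s_\eps^{\frac{\beta-1/p+1/r}{\beta-1/p+1/2}},& r>(2\beta+1)p.
\end{cases}
\]
\end{theorem}

These are the rates of \citet[Theorem~4]{LS13}.

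\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:local}}\label{sec:main}

\paragraph{Constants}
The proof uses only one property of $A$, namely $A\ge B$. It holds because
\[
B\le7+2\sqrt r+2\sqrt{\ln Q}\le2\sqrt r+\Lambda/4\le A .
\]
For comparison, the leading constant of \citet{LS13} is
\[
C_{r,1}=8A+\mathfrak c_r\big[(2+\sqrt2)\Lambda+2\big]+1,\qquad \mathfrak c_r^r=\EE(1+|\varsigma|)^r,\quad\varsigma\sim\mathcal N(0,1).
\]
Since $\mathfrak c_r^r\ge r^{r/2}\,\PP\{\sqrt r-1\le|\varsigma|\le\sqrt r\}\ge\sqrt{2/\pi}\,(r/e)^{r/2}$, we have $\mathfrak c_r\ge\max\{1,\sqrt r/3\}$. As $\Lambda\ge50$, it follows that $7B\le2\Lambda+14\sqrt r\le(2+\sqrt2)\Lambda\mathfrak c_r$. Hence $C<C_{r,1}$.

\subsubsection{Auxiliary results}

Fix $x$ and omit it from $\hF_{(w,\eta)}(x)$. Put $y=x^\T\tc$ and $h^*=h^*_{\K,f}(y)$. Write
\[
\hF_{(w,\eta)}=S_{(w,\eta)}+\sigma(\eta)\,\xi_{(w,\eta)}/\sqrt\ell ,
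\]
where $S_{(w,\eta)}$ is the mean and $\xi_{(w,\eta)}$ is centred Gaussian. The average of $F$ along the line through $x$ orthogonal to $w$ is
\[
S^*(w)=\int\K(b)f(y+b\,w_\perp^\T\tc)\,\dd b .
\]
Since $\K$ is even and $(\tc\oplus\nu)_\perp^\T\tc=\pm\nu_\perp^\T\tc$,
\begin{equation}\label{centres}
S^*(\tc\oplus\nu)=S^*(\nu)\quad\text{for all }\nu\in\Sp,\qquad S^*(\tc)=F(x).
\end{equation}
Let $\Gamma=\Sp\cup\{\tc\oplus\nu:\nu\in\Sp\}$. This is the union of a circle and a half-circle, both of radius one. Put
\[
Z=\max_{\eta\in\cH}\ \sup_{w\in\Gamma}|\xi_{(w,\eta)}| .
\]

\begin{lemma}\label{lem:bias}
If $w\in\Gamma$, $\eta\in\cH$ and $2\eta<h^*$, then $|S_{(w,\eta)}-S^*(w)|\le\sigma(\eta)$.
\end{lemma}

\begin{lemma}\label{lem:noise}
$\EE\, e^{Z^2/4}\le e^6Q\,\eps^{-3}$.
\end{lemma}

\subsubsection{Proof of Theorem~\ref{th:local}}

Let $u=(B-1)\sqrt\ell$ and $\mathcal C=\{Z\le u\}$. By \eqref{small}, every bias $|S_{(w,\eta)}-F(x)|$ is at most $2M\|\K\|_1^2\le k^2\sqrt\ell=\sigma(\eps^2)$. So we always have
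\begin{equation}\label{crude}
|\hF(x)-F(x)|\le\big(1+Z/\sqrt\ell\,\big)\,\sigma(\eps^2).
\end{equation}

\paragraph{The error on $\mathcal C$}
We claim that on this event
\begin{equation}\label{good}
|\hF(x)-F(x)|\le(8A+6B)\,\sigma(h^*).
\end{equation}
If $h^*<4\eps^2$, then \eqref{crude} already gives the bound $2B\sigma(h^*)$. Otherwise there is $h\in\cH$ with $2h<h^*\le4h$. By Lemma~\ref{lem:bias},
\begin{equation}\label{close}
|\hF_{(w,\eta)}-S^*(w)|\le B\sigma(\eta)\le\tfrac12\Th(\eta)
\quad\text{for all $w\in\Gamma$ and all $\eta\in\cH$ with $\eta\le h$.}
\end{equation}
By \eqref{centres} and \eqref{close}, the pair $(\tc,h)$ satisfies \eqref{step1}, so $\widetilde h\ge h$. By \eqref{close} with $w=\hta$, the bandwidth $h$ satisfies \eqref{step2}, so $\hh\ge h$. We may therefore take $\eta=h$ and $\nu=\tc$ in the tests passed by $(\hta,\widetilde h)$ and by $\hh$. In view of \eqref{sym}, this gives
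\[
|\hF_{(\tc\oplus\hta,h)}-\hF_{(\tc,h)}|\le\Th(h),\qquad |\hF(x)-\hF_{(\hta,h)}|\le\Th(h).
\]
Replace the three estimators of bandwidth $h$ by their line averages, using \eqref{close} and \eqref{centres}:
\[
|S^*(\hta)-F(x)|\le(2A+2B)\sigma(h),\qquad|\hF(x)-S^*(\hta)|\le(2A+B)\sigma(h).
\]
Adding these bounds proves \eqref{good}, because $\sigma(h)\le2\sigma(h^*)$.

\paragraph{The error on $\overline{\mathcal C}$}
Here $Z>u$, and \eqref{crude} bounds the error by $B\sigma(\eps^2)Z/u$. Since $u^2=4(r+9+\ln Q)\ell\ge2r$,
\[
(Z/u)^r\le\exp\big\{\tfrac r2(Z^2/u^2-1)\big\}\le e^{(Z^2-u^2)/4}.
\]
Lemma~\ref{lem:noise} and $\eps\le e^{-1}$ give $\EE\, e^{(Z^2-u^2)/4}\le\eps^r(e\eps)^{6+\ln Q}\le\eps^r$. Hence
\[
\big(\EE|\hF(x)-F(x)|^r\mathbf 1_{\overline{\mathcal C}}\big)^{1/r}\le B\eps\,\sigma(\eps^2)=B\sigma(1)\le B\sigma(h^*).
\]
Together with \eqref{good}, this proves the theorem.\qed

\subsection{Proof of Theorem~\ref{th:pointwise}}

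\subsubsection{Auxiliary result}

\begin{lemma}\label{lem:approx}
Let Assumptions~\ref{ass1} and~\ref{ass2} hold, $0<\beta\le\beta_{\max}$ and $h>0$.

\noindent{\rm(i)} If $f\in\mathbb H(\beta,L)$, then $\Delta^*(h,y)\le kLh^\beta$ for all $y$.

\noindent{\rm(ii)} If $f\in\mathbb N_p(\beta,L)$, $1<p<\infty$ and $\beta p>1$, then, with $c_0$ depending only on $\beta$ and $p$,
\[
\|\Delta^*(h,\cdot)\|_p\le c_0kLh^\beta,\qquad\sup_y\Delta^*(h,y)\le c_0kLh^{\beta-1/p},\qquad\|f\|_\infty\le c_0L .
\]
\end{lemma}

\subsubsection{Proof of Theorem~\ref{th:pointwise}}

\paragraph{Proof of the first assertion}
Put $V(y)=s_\eps\,h^*_{\K,f}(y)^{-1/2}$, so that the bound of Theorem~\ref{th:local} is $Ck^2V(x^\T\tc)$. If $V(y)>t\ge s_\eps$, then $h^*_{\K,f}(y)<(s_\eps/t)^2\le1$. By \eqref{hstar}, therefore,
\begin{equation}\label{level}
V(y)>t\ge s_\eps\quad\Longrightarrow\quad\Delta^*\big((s_\eps/t)^2,y\big)>kt .
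\end{equation}
By Lemma~\ref{lem:approx}(i) the last inequality forces $t<\psi_\eps(\beta,L)$. Thus $V\le\max\{\psi_\eps(\beta,L),s_\eps\}$, as required.

\paragraph{Proof of the second assertion}
We use the rotated ridges of \citet{LS13} and the second moment of an averaged likelihood ratio, as in \citet{KLP08}. Choosing a profile of integral zero makes the ridges exactly orthogonal.

Fix $g\in\mathbb H(\beta,1)$ supported in $[-1/2,1/2]$, with $g(0)>0$ and $\int g=0$. For a constant $a>0$ chosen below, let $h=(as_\eps/L)^{2/(2\beta+1)}$, $N=\lceil h^{-1/2}\rceil$, $F_0=0$ and
\[
F_i(t)=Lh^\beta g\big(\vartheta_i^\T(t-x)/h\big),\qquad\vartheta_i=\big(\cos(i/N),\sin(i/N),0,\dots,0\big)^\T,\quad1\le i\le N .
\]
For small $\eps$ we have $h\le1$, so these functions belong to $\mathbb F_d(\beta,L)$. For $i\ge1$ their common value at $x$ is $\lambda=g(0)a^{2\beta/(2\beta+1)}\psi_\eps(\beta,L)$.

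Let $1\le i<j\le N$. In the first two coordinates, $F_iF_j$ is supported in a parallelogram within distance $2Nh$ of $(x_1,x_2)$, and $Nh\to0$. For small $\eps$ the boundary of $\mathcal D$ therefore does not cut this parallelogram. Taking $\vartheta_i^\T(t-x)$ and $\vartheta_j^\T(t-x)$ as new variables shows that $\int_{\mathcal D}F_iF_j$ is a multiple of $(\int g)^2=0$.

Also, $\int_{\mathcal D}F_i^2\le cL^2h^{2\beta+1}=ca^2\eps^2\ell$, where $c$ depends only on $\mathcal D$. Choose $a$ so that $ca^2=1/(2\beta+3)$. Under $F_0$ the likelihood ratios of $F_1,\dots,F_N$ are independent, with mean one and second moment $\exp(\eps^{-2}\int_{\mathcal D}F_i^2)\le\eps^{-1/(2\beta+3)}=o(N)$. Their average $R$ thus tends to one in mean square. For any estimator and small $\eps$,
\[
2\max_{0\le i\le N}\mathcal R^{(\eps)}_{r,x}(\widetilde F,F_i)
\ge\EE_{F_0}\big[|\widetilde F(x)|+R\,|\widetilde F(x)-\lambda|\big]
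\ge\lambda\,\EE_{F_0}\min\{1,R\}\ge\lambda/2 .
\]
This is the lower bound.\qed

\subsection{Proof of Theorem~\ref{th:Lr}}

Following \citet{LMS97} and \citet{LS13}, we measure the level sets of the oracle bandwidth. Write $\psi=\psi_\eps(\beta,L)$ and $q=(2\beta+1)p$, and let $c$ denote constants depending only on $\beta,p,r$. By Theorem~\ref{th:global} it suffices to show that $\|V\|_{L_r(I)}\le c(\varphi_\eps+s_\eps)$.

By \eqref{level}, Lemma~\ref{lem:approx}(ii) and Markov's inequality, the set $\{V>t\}$ has Lebesgue measure at most $c(\psi/t)^q$ for $t\ge s_\eps$. So, whenever $s_\eps\le t_0\le t_1\le\infty$ and $V\le t_1$,
\[
\int_IV^r\le2t_0^r+c\,\psi^q\int_{t_0}^{t_1}t^{r-q-1}\dd t .
\]
If $r<q$, take $t_0=\max\{\psi,s_\eps\}$ and $t_1=\infty$; the right side is at most $ct_0^r$. If $r=q$, take $t_0=s_\eps$ and $t_1=s_\eps/\eps$; it equals $2s_\eps^r+c\psi^r\ell$. If $r>q$, take $t_0=s_\eps$ and $t_1=\max\{\overline\psi,s_\eps\}$, where $\overline\psi=\psi_\eps(\beta-1/p,c_0L)$. Here $V\le t_1$ by \eqref{level} and the second bound in Lemma~\ref{lem:approx}(ii). The right side is then at most $2s_\eps^r+c\,\psi^q\,\overline\psi^{\,r-q}\le2s_\eps^r+c\varphi_\eps^r$.\qed

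\section{Appendix}

\subsection{Proof of Lemma~\ref{lem:bias}}\label{sec:lem1}

Substituting $t=x+a\eta w+bw_\perp$ in \eqref{family} gives
\[
S_{(w,\eta)}=\iint\K(a)\K(b)\,f\big(y+b\,w_\perp^\T\tc+a\eta\,w^\T\tc\big)\,\dd a\,\dd b .
\]
Since $|\eta\,w^\T\tc|\le2\eta$ and $\K$ is even, integrating first in $a$ yields
\[
|S_{(w,\eta)}-S^*(w)|\le k\int_{-1/2}^{1/2}\Delta\big(2\eta,\,y+b\,w_\perp^\T\tc\big)\,\dd b\le k\Delta^*(2\eta,y).
\]
The set in \eqref{hstar} contains some $h'>2\eta$, so $k\Delta^*(2\eta,y)\le k\Delta^*(h',y)\le\sigma(h')\le\sigma(\eta)$.\qed

\subsection{Proof of Lemma~\ref{lem:noise}}\label{sec:lem2}

$1^0.$ Fix $\eta\in\cH$. For $w\in\Gamma$ put $v=w/|w|^2$, so that $1/2\le|v|\le1$. Then
\[
\xi_{(w,\eta)}=\frac1{k^2\sqrt\eta}\int G_v(t-x)\,W(\dd t),\qquad G_v(t)=|v|^2\,\K(v^\T t/\eta)\,\K(v_\perp^\T t),
\]
and $\EE\xi_{(w,\eta)}^2=|v|^2\|\K\|_2^4/k^4\le1$. The function $G_v$ vanishes outside the disc $|t|\le\sqrt2$, which has area $2\pi$. On this disc, changing one factor at a time and using $2k\le Q$,
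\[
|G_v(t)-G_{v'}(t)|\le\big(2k^2+2\sqrt2\,Qk/\eta\big)|v-v'|\le(1+2\sqrt2)\,Qk\,|v-v'|/\eta .
\]
Now $|v-v'|=|w-w'|/(|w||w'|)\le|w-w'|$ and $(1+2\sqrt2)\sqrt{2\pi}<10$. Hence
\begin{equation}\label{incr}
\big(\EE|\xi_{(w,\eta)}-\xi_{(w',\eta)}|^2\big)^{1/2}\le\lambda|w-w'|,\qquad\lambda=10\,Q\,\eta^{-3/2}.
\end{equation}

\noindent$2^0.$ Take one of the two arcs that form $\Gamma$, of length $T\in\{2\pi,\pi\}$. Cut it into $n$ equal parts, and let $X_0,\dots,X_n$ be the values of $\xi_{(\cdot,\eta)}$ at the successive endpoints. The function $\phi(z)=e^{z^2/4}$ is convex, so $\phi(b)-\phi(a)\le\frac12\phi(b)\,|b|\,|b-a|$. By telescoping,
\[
\max_{0\le i\le n}\phi(X_i)\le\phi(X_0)+\frac12\sum_{i=1}^n\phi(X_i)\,|X_i|\,|X_i-X_{i-1}| .
\]
For $\varsigma\sim\mathcal N(0,1)$ we have $\EE\phi(\varsigma)=\sqrt2$, $\EE[\phi(\varsigma)^{3/2}]=2$ and $\EE\varsigma^6=15$. By \eqref{incr} and H\"older's inequality with exponents $3/2,6,6$, each summand has mean at most $2^{2/3}15^{1/3}\lambda T/n\le4\lambda T/n$. Let $n\to\infty$ along powers of two. By continuity and monotone convergence, the supremum of $\phi(\xi_{(\cdot,\eta)})$ over the arc has mean at most $\sqrt2+2\lambda T$. Summing over both arcs and all bandwidths,
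\[
\EE\, e^{Z^2/4}\le\sum_{\eta\in\cH}\big(2\sqrt2+60\pi Q\,\eta^{-3/2}\big)\le200\,Q\sum_{\eta\in\cH}\eta^{-3/2}\le400\,Q\,\eps^{-3}.
\]
It remains to note that $400<e^6$.\qed

\subsection{Proof of Lemma~\ref{lem:approx}}

Let $T_\delta f(z)=\int\K(a)f(z+\delta a)\,\dd a$ and $\rho(z,v)=f(z+v)-\sum_{m=0}^{m_\beta}f^{(m)}(z)v^m/m!$. Taylor's formula gives $\|\rho(\cdot,v)\|_p\le L|v|^\beta$, where $p=\infty$ in case (i). By Assumption~\ref{ass2}, for $\delta\le h$,
\[
|T_\delta f(z)-f(z)|\le\frac k\delta\int_{|v|\le\delta/2}|\rho(z,v)|\,\dd v\le\frac k2\int_{|v|\le h/2}|\rho(z,v)|\,\frac{\dd v}{|v|}.
\]
The first inequality proves (i). The last expression does not depend on $\delta$, so Minkowski's inequality gives $\|\Delta(h,\cdot)\|_p\le kLh^\beta/\beta$. The Hardy--Littlewood maximal operator is bounded on $L_p(\RR)$ for $p>1$ \citep[Theorem~9.16]{WZ}, and the first bound in (ii) follows.

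For the other two, let $U_\delta$ be defined like $T_\delta$ from a fixed kernel that depends only on $\beta$ and satisfies Assumptions~\ref{ass1} and~\ref{ass2} with $\beta_{\max}=\beta$. Any two of these convolution operators $T,U$ commute, so
\[
Tf-Uf=T(f-Uf)-U(f-Tf).
\]
By H\"older's inequality $\|T_\delta g\|_\infty\le k\delta^{-1/p}\|g\|_p$, and similarly for $U_\delta$. Together with the $L_p$ bound just proved, this gives, with $c=c(\beta,p)$,
\[
\|T_\delta f-U_\delta f\|_\infty\le ckL\delta^{\beta-1/p},\qquad\|U_\delta f-U_{\delta/2}f\|_\infty\le cL\delta^{\beta-1/p}.
\]
As $f$ is continuous, $U_\delta f\to f$ pointwise when $\delta\to0$. Summing the second inequality over $\delta,\delta/2,\dots$ gives $\|U_\delta f-f\|_\infty\le c'L\delta^{\beta-1/p}$. Adding the first inequality gives the second bound in (ii). Taking $\delta=1$ and using $\|U_1f\|_\infty\le c\|f\|_p\le cL$ gives the third.\qed

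\end{document}
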